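# Dispersion and Covering on Bounded-Treewidth Graphs: One Identity and One Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regard every edge of a graph as a unit interval of points. The $\delta$-Dispersion problem asks for as many points as possible at pairwise distance at least $\delta$. The $\delta$-Covering problem asks for as few points as possible whose balls of radius $\delta$ cover the graph. We give a short proof of the classification of these problems on graphs of treewidth $t$ due to Hartmann and Marx. Let $a,b$ be coprime.

1. $\frac ab$-Dispersion is in P for $a\le2$. Otherwise it takes time $(2a)^t n^{O(1)}$, and the base is optimal under SETH.
2. $\frac ab$-Covering is in P for $a=1$. Otherwise the optimal base is $4a$ for odd $b$ and $2a$ for even $b$.
3. For efficiently comparable irrational $\delta$, both problems take time $n^{O(t)}$. For an explicit $\delta$, they are W[1]-hard in $t$, and the exponent is optimal under ETH.

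We show by an identity of Gallai type that covering is dispersion at another distance, on the same graph. A single reduction then gives the lower bounds in all three items. It also extends the hardness in item 3 to every efficiently comparable irrational that is not a Liouville number.

## 1 Introduction

A set of vertices is *$a$-independent* if any two of its members are at distance at least $a$. It is *distance-$d$ dominating* if every vertex is within distance $d$ of a member. Both notions have continuous counterparts [3, 14], in which points inside edges may be chosen too.

Hartmann and Marx [8] found the optimal running times for these problems on graphs of bounded treewidth. Their proof treats packing and covering separately. It uses two SETH reductions, one of them with four special cases, two W[1]-hardness reductions, a new dynamic program, and several lemmas that move solutions between distances. We prove the same classification with one identity and one reduction.

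Throughout, $n$ is the number of vertices and $t$ is the width of a given tree decomposition. We say that a problem has *optimal base* $B$ if both of the following hold:

- It can be solved in time $B^t n^{O(1)}$.
- Assuming SETH, it cannot be solved in time $(B-\varepsilon)^t n^{O(1)}$ for any $\varepsilon>0$, even if the given decomposition is a path decomposition.

### 1.1 Independent Set and Dispersion

**Integer distances.** Let $\alpha_a(G)$ be the largest size of an $a$-independent set of $G$.

**Theorem 1.1** (Katsikarelis, Lampis, Paschos [9]). *For $a\ge2$, the number $\alpha_a(G)$ can be computed in time $a^t n^{O(1)}$.*

**Rational distances.** A set of points is *$\delta$-dispersed* if its points have pairwise distance at least $\delta$. We write $\delta\text{-disp}(G)$ for the largest size of such a set. The algorithms for dispersion predate [8]. As is done there, we take them from the literature.

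**Theorem 1.2** (Grigoriev et al. [5] for (i) and (ii); Hartmann and Lendl [6] for (iii) and (iv)).

1. *(i) For $a\le2$, $\frac ab$-Dispersion is in P.*
2. *(ii) Some largest $\frac ab$-dispersed set uses only edge positions that are multiples of $\frac1{2b}$.*
3. *(iii) The number $\frac ab\text{-disp}(G)$ can be computed in time $(2a)^t(bn)^{O(1)}$, even if $a,b$ are part of the input.*
4. *(iv) For $0<\delta\le 2n+2$, the number $\delta\text{-disp}(G)$ does not change if $\delta$ is rounded up to the nearest fraction with numerator at most $2n+2$.*

The first result of [8] that we reprove says that (iii) is tight.

**Theorem 1.3** (Section 4). *Let $a,b$ be coprime. If $a\le2$, then $\frac ab$-Dispersion is in P. Otherwise it has optimal base $2a$.*

**Irrational distances.** Hartmann and Marx prove hardness for the distance
$$\delta_0=\Big(4\sum_{j\ge1}2^{-2^j}\Big)^{-1}\approx0.790085 .$$
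Our proof only needs the distance to be *Diophantine*, that is, irrational and not a Liouville number. For example, every algebraic irrational is Diophantine.

**Theorem 1.4** (Section 5). *Let $\delta>0$ be efficiently comparable. Then $\delta$-Dispersion can be solved in time $n^{O(t)}$ on graphs of treewidth $t$. If $\delta$ is Diophantine, the problem is W[1]-hard parameterized by the pathwidth $\mathrm{pw}$. Assuming ETH, it then has no $f(\mathrm{pw})\,n^{o(\mathrm{pw})}$ time algorithm for any computable $f$. The numbers $\delta_0$ and $\delta_0/2$ are efficiently comparable and Diophantine.*

### 1.2 Domination Problems

**Real distances.** A *$\delta$-cover* is a set $S$ of points such that every point is within distance $\delta$ of $S$. We write $\delta\text{-cover}(G)$ for its smallest size. The following identity removes the need for a separate study of covering.

**Theorem 1.5** (Section 6). *Let $\delta>0$ and $0<\delta^*\le1$ be such that $m=\frac1{2\delta}+\frac1{\delta^*}$ is an integer. Every graph $G$ without isolated vertices satisfies*
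$$\delta\text{-cover}(G)+\delta^*\text{-disp}(G)=|V(G)|+(m-1)|E(G)|.$$

The closest earlier statement we know is $1\text{-cover}(G)+2\text{-disp}(G)=|V(G)|$, recorded in the survey [4]. Up to the translation lemma of [6], this is the case $\delta=1$. Theorem 1.5 yields the covering half of the classification in [8], including the polynomial cases first obtained in [7].

**Theorem 1.6** (Section 6). *Let $a,b$ be coprime. If $a=1$, then $\frac ab$-Covering is in P. Otherwise it has optimal base $4a$ for odd $b$ and $2a$ for even $b$. Moreover, Theorem 1.4 holds with $\delta$-Covering in place of $\delta$-Dispersion.*

**Integer distances.** A vertex set $D$ is *$a$-walk dominating* [8] if $d(u,D)+1+d(v,D)\le a$ for every edge $uv$. Equivalently, $D$ is an $\frac a2$-cover. Let $\overline\gamma_a(G)$ be the smallest size of such a set. The discrete results on subdivided graphs are a step towards the continuous ones in [8]. We do not need them for that purpose, but our method also gives them.

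**Theorem 1.7** (Section 7). *Let $a,b$ be coprime and $g\ge1$. Consider computing $\alpha_{ga}$ or $\overline\gamma_{ga}$ on $gb$-subdivided graphs. Both problems are in P if $a=1$, or if $a=2$ and $g$ is even. Otherwise both have optimal base $a$ for odd $g$ and $2a$ for even $g$.*

### 1.3 Organization of this Work

After the preliminaries, Section 3 expresses the dispersion number by a formula in which edge lengths matter only modulo the distance. Section 4 gives the reduction, and Section 5 reuses it for irrational distances. Section 6 proves the identity, and Section 7 treats integer distances.

Several ideas are borrowed:

- Recording at each vertex the remaining radius of a ball is common in integer programs for covering, see [13].
- Long variable paths with repeated clause gadgets come from Lokshtanov, Marx and Saurabh [12], and were adapted to distances in [1, 9].
- Attached cycles, and path lengths chosen by Bézout's identity, appear in [5].
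- Testing odd and even positions differently, and reaching an irrational distance through a reduction that tolerates small errors, are ideas of [8].

No lemma of [8] is used. The lower bounds are proved under SETH, as in the main theorems of [8]. We do not reprove the refinement to the Primal Pathwidth SETH [11], or the results on the parameter solution size, which are also given there.

## 2 Preliminaries

**Graphs and points.** Input graphs are simple, and we assume that they have no isolated vertices. Our auxiliary multigraphs may have loops and have edge lengths $\ell(e)$. An edge is viewed as the interval $[0,\ell(e)]$. Every edge, including a loop, has two *half-edges*, one at each end.

**Subdivisions and width.** The *$b$-subdivision* $G_b$ has a path with $b$ edges in place of each edge of $G$. Replacing edges or loops by paths increases the width of a tree or path decomposition by at most $2$: copy a bag containing the ends, and add two consecutive path vertices to each copy. Conversely, from $G_b$ one can recover a suitable $G$ in polynomial time, and contracting edges gives a decomposition of $G$ that is no wider.

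**Real numbers.** A real $\delta$ is *efficiently comparable* if it can be compared with a given fraction in time polynomial in the bit size of the fraction. Let $\|\xi\|$ be the distance from $\xi$ to the nearest integer. We use the Diophantine property of $\delta$ in its standard equivalent form: there is an integer $\kappa\ge1$ with
$$\|q/\delta\|\ge\frac1{\kappa q^\kappa}\qquad\text{for all integers }q\ge1.$$

**Clauses.** Consider variables $p_1,\dots,p_N$ over a finite domain. A *clause* is a disjunction of literals "$p_i\ne\sigma$" on distinct variables. A constraint of bounded arity over a fixed domain is a conjunction of boundedly many clauses, one for each forbidden tuple. So we may state Lampis's lower bound for constraint satisfaction as follows.

**Theorem 2.1** (Lampis [10, Theorem 2]). *Assume SETH, and let $B\ge2$ and $\varepsilon>0$. No algorithm decides satisfiability of a list of clauses over $N$ variables with domain size $B$ in time $(B-\varepsilon)^N$ times a polynomial in the input size.*

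We also use that $k$-Clique is W[1]-hard and, assuming ETH, has no $f(k)n^{o(k)}$ time algorithm [2].

## 3 Labelings and Dispersed Sets

This section replaces point sets by labels on the vertices. Fix a radius $a>0$ and a multigraph $H$ with edge lengths $\ell$ and no isolated vertices.

A *labeling* gives every vertex $v$ a label $x_v\in[0,a]$ and *selects* one half-edge at $v$. The *offset* of a half-edge $h$ at $v$ is
$$c(h)=\begin{cases}-x_v&\text{if $h$ is selected,}\\ \phantom{-}x_v&\text{otherwise.}\end{cases}$$
Think of a ball of radius $a$ that reaches $v$ through the selected half-edge and extends a further $x_v$ into all others. Distinct half-edges at the same vertex satisfy
$$c(h)+c(h')\ge0.\tag{1}$$

An edge $e$ with half-edges $h,h'$ has *free length* $f(e)=\ell(e)-c(h)-c(h')$ and *value* $\lfloor f(e)/2a\rfloor$, which may be negative. Let $\Phi(H,\ell)$ be the largest total value of a labeling. Adding $2a$ to the length of one edge adds $1$ to $\Phi$.

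**Lemma 3.1.** *If all edges have length at least $2a$, then the largest $2a$-dispersed set of $H$ has size $\Phi(H,\ell)$.*

*Proof.* ($\ge$) Take a labeling. An edge with half-edges $h,h'$ has some value $k\ge0$. Place points on it at distances $a+c(h)+2ai$ from the end $h$, for $0\le i<k$. They are at distance at least $a+c(h')\ge 0$ from the end $h'$.

A path between two placed points stays inside their common edge, or traverses a whole edge, or passes one vertex through two distinct half-edges. Its length is at least $2a$ in each case, in the last one by (1).

($\le$) Take a $2a$-dispersed set. Assign each of its points to the edge containing it, where a point on a vertex is assigned to one end of one incident edge. Let $d(h)$ be the distance from the end $h$, along its edge, to the first point assigned to that edge, or $\infty$ if there is none. Distinct half-edges at a vertex satisfy $d(h)+d(h')\ge2a$. Indeed, if both lead to the same point, then they form a loop and the sum is its length.

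Let $v$ select a half-edge $h$ with minimum $d(h)$, and put $x_v=\max\{0,a-d(h)\}$. Then $d(h')\ge a+c(h')$ for every half-edge $h'$ at $v$. So an edge with half-edges $h,h'$ and $k\ge1$ points has length at least
$$(a+c(h))+2a(k-1)+(a+c(h')),$$
and hence value at least $k$. Edges without points have value at least $0$. ∎

The next lemma provides integrality for rational distances and error tolerance for irrational ones.

**Lemma 3.2.** *Let $a$ be an integer, let all lengths $\ell(e)$ be even integers, and put $\eta=1/(3|V(H)|)$. Then $\Phi(H,\ell)$ is attained with integer labels. Moreover, $\Phi(H,\ell')=\Phi(H,\ell)$ whenever $\ell\le\ell'\le\ell+\eta$ on every edge.*

*Proof.* Clearly $\Phi(H,\ell')\ge\Phi(H,\ell)$. Take an optimal labeling for $\ell'$. As $2\eta|V(H)|<1$, some $\tau\in(0,1)$ differs by more than $\eta$ from the distance of each $x_v$ to $2\mathbb Z$.

Let $\rho(z)$ be the even integer nearest to $z$ if that integer is within $\tau$ of $z$, and the nearest odd integer otherwise. The map $\rho$ is non-decreasing, fixes integers, and satisfies $\rho(m-z)=m-\rho(z)$ for even $m$. By the choice of $\tau$, every offset $c$ has $\rho(c-\eta)=\rho(c)$.

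Replace each $x_v$ by $\rho(x_v)\in[0,a]$, so that each offset $c$ becomes $\rho(c)$. Suppose that $e$ had offsets $c,c'$ and value $k$ under $\ell'$. Then $c+c'\le m+\eta$ for the even integer $m=\ell(e)-2ak$. Hence
$$\rho(c)=\rho(c-\eta)\le\rho(m-c')=m-\rho(c'),$$
and $e$ now has value at least $k$ under $\ell$. Both claims follow. ∎

## 4 Dispersion for Rational Distances

This section gives our reduction and derives Theorem 1.3 from it.

**Lemma 4.1.** *Suppose we are given an integer $a\ge3$ in unary and a list of clauses over $N$ variables with domain $\mathbb Z_{2a}$. In polynomial time we can compute a multigraph $H$ with even lengths $\ell(e)<2a$, a path decomposition of $H$ of width at most $N+3$, and an integer $K$, such that the clauses are satisfiable if and only if $\Phi(H,\ell)\ge K$.*

Let $r\in\{1,2\}$ have the parity of $a$. We write $|p-z|$ for the cyclic distance in $\mathbb Z_{2a}$. The construction uses two simple devices.

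**Caps.** We give a vertex $u$ the *cap* $k\in\{1,2\}$ by attaching a loop of length $2k$. If $x_u\le k$, the loop has value $0$.

If $x_u>k$, then lowering $x_u$ to $k$ does not decrease the total value, because only the selected half-edge gets a larger offset. If this half-edge belongs to the loop, the loop keeps value $0$. Otherwise its edge loses at most $1$, while the value of the loop rises from $-1$ to $0$. So we may assume $x_u\le k$.

**Tests.** For a literal "$p_i\ne\sigma$", let $\theta\in\{r-1,r\}$ have the parity of $\sigma$. The *tests* of the literal are the conditions
$$|p_i-z|>\theta,\qquad\text{one for each even $z\in\mathbb Z_{2a}$ with }|z-\sigma|\le\theta.$$
For $\theta=0,1,2$, the positions $z$ form the sets $\{\sigma\}$, $\{\sigma\pm1\}$ and $\{\sigma,\sigma\pm2\}$, respectively. In each case the arcs of radius $\theta$ around these positions have only $\sigma$ in common. Here we use that $2a\ge6$, and that $2a\ge8$ if $\theta=2$. Hence a clause is satisfied if and only if some test of one of its literals holds.

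*Construction:* Write down the list of clauses $2aN+1$ times, and call each repetition a *round*. Let $C_1,\dots,C_M$ be the resulting sequence.

1. For each variable, add a *wire*. This is a path $v_0,\dots,v_L$ with $L=a(M+1)$ edges, each of length $2$. The *position* of $v_j$ is $2j\in\mathbb Z_{2a}$. On each wire, the clause $C_\mu$ *owns* the vertices $v_j$ and edges $v_jv_{j+1}$ with $a\mu\le j<a(\mu+1)$. So it owns one vertex of each even position.

2. For each $C_\mu$, add a *gadget* as follows. Start with a vertex $w$ of cap $1$. For each test $|p_i-z|>\theta$ of $C_\mu$, let $v$ be the vertex of wire $i$ at position $z$ that $C_\mu$ owns. Add a path
$$v\;\overset{a-r}{\text{———}}\;y\;\overset{2a-2}{\text{———}}\;y'\;\overset{2a-2}{\text{———}}\;y''\;\overset{2a-2}{\text{———}}\;w$$
with the indicated lengths. The new vertices $y,y',y''$ get the caps $r$, $s$ and $1$, where $s=r+1-\theta\in\{1,2\}$. We call $vy$ a *tap* and the other three edges *links*. The *input* of the test is the offset of the tap at $v$.

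The *quota* of a gadget is its number of tests plus one. Let $K$ be $N(M+1)$ plus the sum of all quotas.

For the path decomposition, sweep through the clauses in order. A bag holds one vertex of each wire and the current $w$. In addition, it holds either the next vertex of one wire or one triple $y,y',y''$. The width is at most $N+3$.

Call a labeling *normal* if its labels are integers that respect the caps, and no tap has offset $-a$ at a wire vertex. Some normal labeling is optimal. Lemma 3.2 and the discussion of caps give the first condition. For the second, a wire vertex with label $a$ can move its selection from a tap to the wire. This changes one offset by $2a$ and another by $-2a$, and so it preserves the total value.

**Claim 4.2.**

- *(a) In a normal labeling, the value of a gadget is at most its quota. If equality holds, then some test has input at most $a-\theta-1$.*
- *(b) If all inputs of a gadget lie in $[0,a]$ and some test has input at most $a-\theta-1$, then the gadget can be labeled to reach its quota.*

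*Proof.* When the caps are respected, loops have value $0$. The two offsets of a link have sum in $[-4,4]$, and $a\ge3$. So a link has value $1$ if this sum is at most $-2$, and value $0$ otherwise. In the first case we call it *good*.

(a) A tap has free length less than $(a-r)+a+r=2a$, so its value is at most $0$.

Suppose that a link $uu'$ is good and $u'$ has cap $1$. Then its offset at $u$ is at most $-1$. By (1), all other links at $u$ have offset at least $1$ there, so none of them is good. Taking $u=y'$, $u=y''$ and $u=w$ gives three facts:

- At most one of $yy'$ and $y'y''$ is good.
- If $y''w$ is good, then $y'y''$ is not.
- At most one link at $w$ is good.

The first and third facts give the upper bound. If equality holds, then all taps have value $0$, and for some test both $y''w$ and $yy'$ are good. The offset of $yy'$ at $y$ is then at most $s-2$. By (1), the offset of the tap at $y$ is at least $2-s$. As the tap has non-negative free length, the input is at most $(a-r)-(2-s)=a-\theta-1$.

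(b) For the given test, let $y$ and $y'$ select $yy'$ with labels $2-s$ and $s$. Let $y''$ and $w$ select $y''w$ with label $1$. For every other test, let $y$ select the tap with label $r$, and let $y'$ and $y''$ select $y'y''$ with label $1$. All taps have non-negative free length. The given test has two good links, and every other test has one. ∎

*Proof of Lemma 4.1.* On a wire, let $c_j^-$ and $c_j^+$ be the offsets at $v_j$ towards $v_{j-1}$ and $v_{j+1}$. A value $p\in\mathbb Z_{2a}$ is encoded by
$$c_j^-\equiv a+2j-p\pmod{2a},\qquad c_j^+=-c_j^-.\tag{2}$$
If (2) holds at an inner vertex $v_j$, then this vertex has label $a-|p-2j|$. Also, it selects a half-edge of the wire or has label $0$. So a tap at $v_j$ has input $a-|p-2j|$, and this is at most $a-\theta-1$ exactly if its test holds for $p$.

($\Rightarrow$) Take a satisfying assignment. On wire $i$, define numbers $c_j^-\in[-a,a)$ and $c_j^+$ by (2) with $p=p_i$, for $0\le j\le L$. The resulting free lengths are multiples of $2a$ and sum to $2L$, so the values sum to $M+1$. At inner vertices these numbers are the offsets of a labeling. We give the two ends the label $a$, hence offset $-a$, which does not decrease any value. By Claim 4.2(b), every gadget can be labeled to reach its quota. The total value is at least $K$.

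($\Leftarrow$) Take a normal labeling of value at least $K$. Define the following non-negative integers:

- The *slack* of a wire edge $e$ is $f(e)\bmod 2a$.
- The *slack* of an inner wire vertex $v_j$ is $c_j^-+c_j^+$.
- The *deficit* of a gadget is its quota minus its value.

Summing along one wire gives
$$2a\cdot(\text{value of the wire})+(\text{slack on the wire})=2L-c_0^+-c_L^-\le2a(M+1)+2a.$$
Since the total value is at least $K$, we obtain
$$(\text{total slack})+2a\cdot(\text{total deficit})\le2aN.$$

There are $2aN+1$ rounds. So in some round no gadget has a deficit, and no owned vertex or edge has slack. Throughout this round, $c_j^+=-c_j^-$ and $c_{j+1}^-\equiv c_j^-+2\pmod{2a}$. Thus wire $i$ satisfies (2) for a single value $p_i$. By Claim 4.2(a), every clause has a test that holds for $p_1,\dots,p_N$. ∎

It remains to pass to unit-length edges. Given $\delta>0$, call an integer $j\ge\max\{3,\delta\}$ *suitable* for an edge $e$ of $H$ if
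$$0\le \frac{2aj}{\delta}-\ell(e)-2ak_e\le\eta\qquad\text{for some integer }k_e,$$
where $\eta=1/(3|V(H)|)$.

**Corollary 4.3.** *Obtain $G$ from $H$ by replacing every edge by a path with a suitable number of unit-length edges. Then $G$ is simple and has a path decomposition of width at most $N+5$. The clauses are satisfiable if and only if $\delta\text{-disp}(G)\ge K+\sum_ek_e$.*

*Proof.* Multiply all distances in $G$ by $2a/\delta$. The result is $H$ with lengths $2aj/\delta\ge2a$. By Lemmas 3.1 and 3.2, we have $\delta\text{-disp}(G)=\Phi(H,\ell)+\sum_ek_e$. ∎

*Proof of Theorem 1.3.* The algorithms are those of Theorem 1.2. Let $\delta=a/b$ with $a\ge3$. Since $\ell(e)$ is even and $a,b$ are coprime, the congruence $2bj\equiv\ell(e)\pmod{2a}$ has a solution with $a\le j<2a$. This $j$ is suitable. By Corollary 4.3, an algorithm with base $2a-\varepsilon$ would contradict Theorem 2.1 for $B=2a$. ∎

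## 5 Dispersion for Irrational Distances

This section applies the same reduction with a large value of $a$.

*Proof of Theorem 1.4.*

**Algorithm.** If $\delta>2n+2$, each component holds exactly one point. Otherwise, polynomially many comparisons find the fraction of Theorem 1.2(iv). Its numerator and denominator are $O(n)$. A tree decomposition of width $O(t)$ can be found in time $n^{O(t)}$ [2], so Theorem 1.2(iii) gives the claimed running time.

**Hardness.** Take an instance of $k$-Clique with $k\ge2$. After adding isolated vertices, its vertex set is $\mathbb Z_{2a}$ for some $a\ge3$. Use $N=k$ variables. For all $i<i'$ and all equal or non-adjacent vertices $\sigma,\sigma'$, add the clause "$p_i\ne\sigma$ or $p_{i'}\ne\sigma'$". These clauses are satisfiable exactly if there is a $k$-clique. Apply Lemma 4.1.

Put $Q=6a|V(H)|$. A number $j\ge\max\{3,\delta\}$ is suitable for $e$ exactly if, modulo $1$, the number $j/\delta$ lies in the closed arc of length $1/Q$ starting at $\ell(e)/2a$. By Dirichlet's approximation theorem and the Diophantine property, some positive integer $q\le Q$ satisfies
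$$\frac1{\kappa Q^\kappa}\le\|q/\delta\|<\frac1Q.$$
So any $\kappa Q^\kappa+1$ consecutive multiples of $q/\delta$ go once around the circle $\mathbb R/\mathbb Z$, in steps shorter than $1/Q$. One of them lies in the arc.

Hence there is a suitable $j=O(Q^{\kappa+1})$. As $\delta$ is efficiently comparable, we can find it and $k_e$ by trial in polynomial time. Corollary 4.3 now gives a polynomial-time reduction from $k$-Clique to $\delta$-Dispersion on graphs of pathwidth at most $k+5$. Both lower bounds follow.

**The explicit number.** Let $\xi=1/\delta_0$ and $\xi_i=4\sum_{j=1}^i2^{-2^j}$. In lowest terms, $\xi_i$ has denominator $q_i=2^{2^i-2}$. We have
$$q_1=1,\qquad q_{i+1}=4q_i^2,\qquad 0<\xi-\xi_i<\frac1{2q_i^2}.$$
Given a fraction $p/q$, take the least $i$ with $q_i>q$. Then $q_i\le4q^2$ and $|\xi_i-p/q|\ge1/(qq_i)$. So $\xi$ lies on the same side of $p/q$ as $\xi_i$, which gives efficient comparability. Moreover,
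$$|\xi-p/q|>\frac1{2qq_i}\ge\frac1{8q^3}.$$
Thus $\|q\xi\|>1/(8q^2)$ and $\|2q\xi\|>1/(32q^2)$ for all $q\ge1$, so $\delta_0$ and $\delta_0/2$ are Diophantine. ∎

## 6 Domination and Covering

This section shows that labelings also describe covers. The *cost* of a labeling is $\sum_e\lceil f(e)/2a\rceil$. This time the edges may be arbitrarily short.

**Lemma 6.1.** *In a simple graph with positive edge lengths, the smallest size of an $a$-cover equals the smallest cost of a labeling.*

*Proof.* We identify an edge $e=uv$ with $[0,\ell]$, where $u=0$. Let $c$ and $c'$ be its offsets at $u$ and $v$.

($\le$) Take a labeling. Since $f(e)>-2a$, the number $k=\lceil f(e)/2a\rceil$ is non-negative. Place points at $\min\{\ell,\,a+c+2ai\}$ for $0\le i<k$, and let $S$ be the set of all placed points. The points placed on $e$ cover the part of $e$ in the open interval $(c,\ell-c')$. If $k\ge1$, one of them is within $a+c$ of $u$, and one is within $a+c'$ of $v$.

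The rest of each edge is covered through its ends, provided that $d(u,S)\le a-x_u$ for every vertex $u$. We prove this inequality in order of decreasing labels. Let $u$ select $e=uv$, so that $c=-x_u$. If $k\ge1$, we are done. If $k=0$, then $c'\ge\ell+x_u$ and hence $x_v\ge\ell+x_u$. By induction, $d(u,S)\le\ell+a-x_v\le a-x_u$.

($\ge$) Take a finite $a$-cover $S$, and assign each of its points to one edge containing it. Put $x_u=a-d(u,S)$. Let $u$ select the first edge of a shortest path to $S$. If $u\in S$, let it select the edge to which it is assigned. We show that an edge $e=uv$ with $k$ assigned points has $f(e)\le2ak$.

First suppose that $k=0$ and some end, say $u$, selects $e$. The shortest path from $u$ then runs through $v$, so $x_v=x_u+\ell$. By symmetry, $v$ cannot select $e$ as well. Hence $f(e)=0$.

Otherwise, we claim that every real $z\in(c,\ell-c')$ is within $a$ of an assigned point. This implies $f(e)\le2ak$.

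- If $z\le x_u$, then $c=-x_u<z$, and $u$ selects $e$. So $k\ge1$, and there is an assigned point at $a-x_u$. It is within $a$ of $z$.
- The case $z\ge\ell-x_v$ is symmetric.
- Any other $z$ is a point of $e$ that is not covered through $u$ or $v$. So it is covered along $e$ by an assigned point. ∎

*Proof of Theorem 1.5.* Fix any radius $a>0$. After scaling, $\delta$-covers are $a$-covers for the uniform edge length $\ell=a/\delta$. Likewise, $\delta^*$-dispersed sets are $2a$-dispersed sets for the uniform edge length $\ell^*=2a/\delta^*\ge2a$. We have $\ell+\ell^*=2am$.

Given a labeling, replace every $x_v$ by $a-x_v$ and keep the selections. This is a bijection on labelings. It turns an unselected offset $c$ into $a-c$, and a selected offset $c$ into $a-c-2a$.

Let $f(e)$ be the old free length under $\ell$, and let $f^*(e)$ be the new free length under $\ell^*$. If $s_e$ half-edges of $e$ are selected, then $f(e)+f^*(e)=2a(m-1+s_e)$. Therefore
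$$\Big\lceil\frac{f(e)}{2a}\Big\rceil+\Big\lfloor\frac{f^*(e)}{2a}\Big\rfloor=m-1+s_e .$$
Since $\sum_es_e=|V(G)|$, the old cost and the new value always add up to $|V(G)|+(m-1)|E(G)|$. Lemmas 3.1 and 6.1 finish the proof. ∎

*Proof of Theorem 1.6.* Fix an integer $m\ge1+\frac1{2\delta}$, and define $\delta^*$ by $\frac1{\delta^*}=m-\frac1{2\delta}$. By Theorem 1.5, $\delta$-Covering and $\delta^*$-Dispersion are equivalent on every graph.

Let $\delta=a/b$. In lowest terms, $\delta^*$ has the same numerator as $2\delta$. This numerator is $2a$ for odd $b$ and $a$ for even $b$, and it is at most $2$ exactly if $a=1$. Now apply Theorem 1.3.

If $\delta$ is efficiently comparable, then so is $\delta^*$. If $\delta$ is Diophantine, then so is $\delta^*$, because $\|q/\delta^*\|=\|q/(2\delta)\|\ge\frac12\|q/\delta\|$. Now apply Theorem 1.4. ∎

## 7 Details for Integer Distances

This section derives Theorem 1.7. As in [8], we use the known bounds for vertex cover and distance-$d$ domination, which are $2$-walk and $(2d+1)$-walk domination.

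**Theorem 7.1** ([1, 12]; see also [11]). *For $a=2$ and for odd $a\ge3$, computing $\overline\gamma_a$ on general graphs has optimal base $a$.*

*Proof of Theorem 1.7.* Let the input be $G_{gb}$. When we use labelings, the radius is $a$ and the edges of $G$ have length $2b$.

**Even $g$.** The vertices of $G_{gb}$ include all points at integer positions. By Theorem 1.2(ii), some largest $2a$-dispersed set consists of such points.

The same holds for some smallest $a$-cover. Indeed, by Lemma 3.2 and the bijection in the proof of Theorem 1.5, some integer labeling has minimum cost. Lemma 6.1 turns it into points at integer positions.

So the two problems are $\frac ab$-Dispersion and $\frac a{2b}$-Covering on the unit-length graph $G$. Theorems 1.3 and 1.6 apply.

**Odd $g$.** Move every vertex of a solution in $G_{gb}$ to the nearest vertex of $G_b$, which takes at most $\frac{g-1}2$ steps. For an independent set, the distances in $G_{gb}$ become multiples of $g$ that exceed $g(a-1)$. For a walk dominating set, the covering radius becomes a multiple of $\frac g2$ below $\frac g2(a+1)$. So feasibility is preserved, and we may assume $g=1$. For $a=1$, the only optimal solution is the set of all vertices. Let $a\ge2$.

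The vertices of $G_b$ are the points at even positions. Call a labeling *discrete* if all labels are integers of the parity of $a$. For even edge lengths, Lemmas 3.1 and 6.1 remain true for discrete labelings and points at even positions. The only change in the proofs is that we put $x_v=\max\{a\bmod2,\;a-d(h)\}$ in Lemma 3.1. For even $a$, the map $x\mapsto a-x$ preserves discreteness. Hence
$$\overline\gamma_a(G_{b+a})=\overline\gamma_a(G_b)+|E(G)|,\tag{3}$$
and, if $a$ is even and $ma-b\ge a$,
$$\overline\gamma_a(G_b)+\alpha_a(G_{ma-b})=|V(G)|+(m-1)|E(G)|.\tag{4}$$

The upper bounds follow from Theorems 1.1 and 7.1 together with (4).

For the lower bound on domination with $a=2$ or odd $a$, choose $j\ge1$ with $jb\equiv1\pmod a$. By (3), the hardness in Theorem 7.1 transfers from $G$ to the $b$-subdivision $G_{jb}=(G_j)_b$. This also settles independence for $a=2$, by taking complements. Domination for even $a\ge4$ follows from independence by (4), since $ma-b$ is coprime to $a$.

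It remains to treat independence for $a\ge3$. We run the reduction of Section 4 with discrete labelings, and with the $a$ even elements of $\mathbb Z_{2a}$ as the domain. These are exactly the values that (2) encodes by discrete labels. All tests now have $\theta=2r-2$. An input of the parity of $a$ is at most $a-\theta-1$ exactly if it is at most $a-2r$.

The gadget becomes smaller. Omit $y'$ and $y''$, give $w$ the cap $r$, and join each $y$ to $w$ by a link of length $2a-2r$. The quota is $1$. All caps are now $r$, so lowering a label to its cap preserves discreteness.

Since $a\ge2r$, a link has value $1$ if both ends select it with label $r$, and value $0$ otherwise. In a normal labeling, taps still have value at most $0$. So the gadget has value at most $1$, and equality forces some input to be at most $a-2r$. Conversely, given such an input, let its vertex $y$ and the vertex $w$ select their link, and let every other $y$ select its tap, all with label $r$.

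Thus Claim 4.2 holds for this gadget. The proofs of Lemma 4.1 and Theorem 1.3 go through with the discrete version of Lemma 3.1, and Lemma 3.2 is not needed. Theorem 2.1 with $B=a$ gives the lower bound. ∎
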